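# A short proof that a corank one LNE surface in $\mathbb R^4$ can be knotted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birbrair, Mendes and Nuño-Ballesteros recently found a corank one polynomial map $\mathbb R^2\to\mathbb R^4$ whose image is Lipschitz normally embedded at the origin and has the granny knot as its link. We give a short proof of their theorem that uses only calculus and elementary knot theory. The same argument gives an example with a prime link, the figure-eight knot.

## 1. Introduction

A set $X\subset\mathbb R^n$ is *Lipschitz normally embedded* (LNE) at $0\in X$ if there are a neighbourhood $U$ of $0$ in $X$ and a constant $C$ such that any two points $A,B\in U$ are joined in $U$ by a path of length at most $C|A-B|$. The *link* of $X\subset\mathbb R^4$ is $X\cap S^3_\varepsilon$, where $S^3_\varepsilon$ is a small sphere about $0$.

**Theorem 1** (Birbrair–Mendes–Nuño-Ballesteros [1, Theorem 1.1]). *There is a polynomial map $F:(\mathbb R^2,0)\to(\mathbb R^4,0)$ with $2$-jet $(x,0,0,0)$, and hence of rank one at $0$, such that:*

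1. *$F$ is a topological embedding of $\mathbb R^2$ and an immersion on $\mathbb R^2\setminus\{0\}$;*
2. *$X=F(\mathbb R^2)$ is LNE at $0$;*
3. *the link of $X$ is the granny knot $T\#T$, the sum of two trefoils of the same handedness. In particular, it is non-trivial.*

**Previous results.** The same authors had shown that an LNE corank one surface with isolated singularity and $2$-jet $(x,xy,0,0)$ has trivial link [2]. Theorem 1 shows that this does not extend to all corank one germs. Knotting in LNE surfaces, without the requirement of a polynomial parametrization, was studied by Birbrair, Denkowski, Medeiros and Sampaio [3].

The only earlier proof of Theorem 1 that I know is the one in [1]. It starts from the Mendes–Sampaio link criterion for subanalytic sets [7]. From this it derives a sectional criterion, by cutting the intersection of $X$ with the boundary of a cube into four arcs and estimating their lengths. It then verifies that criterion for a homogenized polynomial trefoil. To identify the knot, it uses a cone structure theorem, an isotopy between the spherical and cubical links, and an analysis of the four arcs.

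**What is new.** The proof below needs none of this machinery.

* Parts 1 and 2 follow from one estimate, which expresses the fact that a homogeneous divided difference vanishes only at the origin. The short paths in $X$ are the images of paths made of one vertical and one horizontal segment.
* Part 3 is read directly on the round sphere, of any radius. An explicit chart on a hemisphere carries half of the link exactly onto the polynomial trefoil.

As a by-product, Section 4 gives an example whose link is prime. The non-trivial links in [1] are all of the form $K\#K$.

The idea of homogenizing a polynomial knot is taken from [1]. So is the idea of splitting the link along $x=0$ and comparing the halves by the antipodal map. Divided differences are the standard equations for double points of corank one maps [6], and they are used for that purpose in [1, 2].

## 2. Two classical facts about knots

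All knots are tame and are considered up to orientation-preserving homeomorphism of the ambient sphere, which is the same as ambient isotopy. A properly embedded line in an open $3$-ball $H$ determines a knot in the one-point compactification $H\cup\{\infty\}\cong S^3$. We call this knot its *closure*.

**Fact A** (Shastri [8]; see also [4]). *The curve*
$$\gamma(u)=(u^3-3u,\ u^4-4u^2,\ u^5-10u)$$
*is an injective immersion $\mathbb R\to\mathbb R^3$ whose closure is a trefoil.*

We recall the check. With $s=u+v$ and $p=uv$,
$$\frac{\gamma(u)-\gamma(v)}{u-v}=\bigl(s^2-p-3,\ \ s(s^2-2p-4),\ \ s^4-3s^2p+p^2-10\bigr),$$
and for $u=v$ the right side is $\gamma'(u)$. The first two entries vanish together exactly at $(s,p)=(0,-3)$ and $(\pm\sqrt2,-1)$, where the third is $-1$ and $+1$ respectively. So $\gamma$ is an injective immersion, and its projection to the first two coordinates has three crossings. Their parameters are $\{-\beta,\alpha\}$, $\{-\sqrt3,\sqrt3\}$ and $\{-\alpha,\beta\}$, where $\alpha,\beta=(\sqrt6\mp\sqrt2)/2$. At each crossing the two slopes have opposite signs. The crossings are met in the order $1,2,3,1,2,3$, alternately under and over. This is the trefoil diagram.

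**Fact B.** *Suppose a smooth oriented knot $L\subset S^3$ meets an equatorial sphere $\Sigma$ transversally in exactly two points. Let $H_\pm$ be the open hemispheres, and let $K_\pm$ be the closure of $L\cap H_\pm$, with the inherited orientations. Then $L=K_+\#K_-$.*

This restates the definition of connected sum. Each summand is obtained by capping $(\overline H_\pm,L\cap\overline H_\pm)$ with an unknotted ball–arc pair, that is, with the cone on $(\Sigma,L\cap\Sigma)$. By transversality, the pair $(\Sigma,L\cap\Sigma)$ has a collar. Attaching the cone therefore has the same effect as collapsing $\Sigma$ to a point, which gives the closure.

## 3. Proof of Theorem 1

Let $F(x,y)=(x,P(x,y))$, where
$$P(x,y)=\bigl(x^2y^3-3x^4y,\ \ xy^4-4x^3y^2,\ \ y^5-10x^4y\bigr).$$
The $2$-jet of $F$ is $(x,0,0,0)$. Note that
$$P(x,y)=x^5\gamma(y/x)\ \text{ for }x\ne0,\qquad P(0,y)=(0,0,y^5),\qquad P(x,0)=0.$$

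### The estimate

Define the polynomial map $D:\mathbb R^3\to\mathbb R^3$ by
$$P(x,y)-P(x,z)=(y-z)\,D(x,y,z).$$
It is homogeneous of degree $4$, and $D(x,y,y)=\partial_yP(x,y)$.

The map $D$ vanishes only at the origin. For $x\neq0$, this holds because $y\mapsto x^5\gamma(y/x)$ is an injective immersion. For $x=0$, it holds because $y\mapsto y^5$ is injective and its derivative vanishes only at $0$.

Let $a>0$ and $b$ be the minimum and maximum of $|D|$ on the compact set $\max(|x|,|y|,|z|)=1$. By homogeneity,
$$a\max(|x|,|y|,|z|)^4\ \le\ |D(x,y,z)|\ \le\ b\max(|x|,|y|,|z|)^4. \tag{$*$}$$

### Part 1: embedding

By $(*)$, $P(x,y)\ne P(x,z)$ for $y\ne z$, so $F$ is injective. Also $\partial_yP(x,y)\neq0$ for $(x,y)\ne0$, so $F$ is an immersion there. Taking $z=0$ gives $|P(x,y)|\ge a|y|^5$, so $F$ is proper. Hence $F$ is a topological embedding.

### Part 2: LNE

Let $Q=(-1,1)^2$ and $M=\sup_Q|\partial_xF|$. By Part 1, $U=F(Q)$ is a neighbourhood of $0$ in $X$. Take $A=F(x,y)$ and $B=F(x',z)$ in $U$, and join them through $E=F(x,z)$.

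From $E$ to $B$, follow the image of the horizontal segment. Its length is at most
$$M|x-x'|\le M|A-B|.$$
In particular, $|A-E|\le(1+M)|A-B|$.

From $A$ to $E$, follow the image of the vertical segment. For $s$ between $y$ and $z$ we have $|s|\le\max(|y|,|z|)$, so $(*)$ gives $|D(x,s,s)|\le\frac ba|D(x,y,z)|$. The length of this path is therefore
$$\Bigl|\int_y^z|D(x,s,s)|\,ds\Bigr|\ \le\ \frac ba\,|y-z|\,|D(x,y,z)|\ =\ \frac ba\,|A-E|.$$

The whole path lies in $U$ and has length at most $\bigl(M+\frac ba(1+M)\bigr)|A-B|$.

### Part 3: the link

Fix any $\varepsilon>0$. Write points of $\mathbb R^4$ as $(x,w)$ with $w\in\mathbb R^3$, and put
$$L=X\cap S^3_\varepsilon,\qquad H_\pm=S^3_\varepsilon\cap\{\pm x>0\}.$$
In polar coordinates,
$$|F(t\cos\theta,t\sin\theta)|^2=t^2\cos^2\theta+t^{10}\,|P(\cos\theta,\sin\theta)|^2.$$
The two coefficients never vanish together, so for $t>0$ this increases from $0$ to $\infty$ with positive derivative. It equals $\varepsilon^2$ at a unique $t(\theta)>0$, which depends smoothly on $\theta$. By Part 1, $L$ is thus a smooth knot parametrized by $\theta$. Its coordinate $x=t(\theta)\cos\theta$ has exactly two zeros, both simple. Fact B gives $L=K_+\#K_-$.

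The map
$$H_+\to\mathbb R^3,\qquad (x,w)\mapsto w/x^5,$$
is a diffeomorphism. Its inverse is $v\mapsto(x,x^5v)$, where $x$ is the unique positive root of $x^2+x^{10}|v|^2=\varepsilon^2$, and this root is simple. A point $(x,w)$ with $x>0$ lies in $X$ exactly when $w/x^5\in\gamma(\mathbb R)$. So the diffeomorphism carries $L\cap H_+$ onto $\gamma(\mathbb R)$, and $K_+$ is a trefoil $T$ by Fact A.

The antipodal map preserves the orientation of $S^3_\varepsilon$ and exchanges $H_+$ and $H_-$. Since $F(-x,-y)=-F(x,y)$, it maps $L$ to itself by $\theta\mapsto\theta+\pi$, so it preserves the orientation of $L$ as well. Hence $K_-=K_+$ as oriented knot types, and $L=T\#T$. This knot has genus $2$ by additivity of genus [5, Chapter 2], so it is non-trivial. Changing the sign of the last coordinate of $F$ gives the other handedness. $\qquad\blacksquare$

**Remark.** Replacing $5$ by $d$, the proof applies to any injective polynomial immersion $\gamma$ of odd degree $d\ge3$ with $\gamma(0)=0$. In particular, it applies to the explicit map used for Theorem 1 in [1]. We do not address the separate finite determinacy result [1, Theorem 4.1].

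## 4. A by-product: a prime link

This section is not needed for Theorem 1. Giving $x$ weight $2$ allows the two halves of the link to differ.

**Theorem 2.** *Let $F(x,y)=(x,P(x,y))$, where now*
$$P(x,y)=\bigl(x^2y^3-3x^3y,\ \ xy(y^2-x)(y^2-4x),\ \ y^7-42x^3y\bigr).$$
*Then $F$ has $2$-jet $(x,0,0,0)$ and satisfies parts 1 and 2 of Theorem 1. The link of its image is the figure-eight knot.*

*Proof.* Every monomial of $P$ has degree at least $4$, which gives the $2$-jet. Put $\gamma_\pm(u)=P(\pm1,u)$. Shastri [8] (see also [4]) showed that
$$\gamma_+(u)=\bigl(u^3-3u,\ u(u^2-1)(u^2-4),\ u^7-42u\bigr)$$
is an injective immersion whose closure is the figure-eight knot. The first coordinate of $\gamma_-$ is $u^3+3u$, a diffeomorphism of $\mathbb R$. So $\gamma_-$ is an injective immersion whose image is a graph over the first axis, and its closure is the unknot.

We have $P(t^2x,ty)=t^7P(x,y)$, and
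$$P(\pm t^2,y)=t^7\gamma_\pm(y/t)\ \text{ for }t>0,\qquad P(0,y)=(0,0,y^7),\qquad P(x,0)=0.$$
As before, the divided difference $D$ therefore vanishes only at the origin. It satisfies $D(t^2x,ty,tz)=t^6D(x,y,z)$. By compactness, $(*)$ holds with $\max(|x|^{1/2},|y|,|z|)^6$ in place of $\max(|x|,|y|,|z|)^4$. The proofs of Parts 1 and 2 now apply word for word, with $|y|^7$ in place of $|y|^5$.

For the link, use the coordinates $(x,y)=(t^2\cos\theta,\,t\sin\theta)$ on $\mathbb R^2\setminus\{0\}$. Then
$$|F|^2=t^4\cos^2\theta+t^{14}|P(\cos\theta,\sin\theta)|^2.$$
As in Part 3, the link $L$ is a smooth knot that crosses $\{x=0\}$ transversally in exactly two points, so $L=K_+\#K_-$. The map $(x,w)\mapsto w/|x|^{7/2}$ is a diffeomorphism from each hemisphere $H_\pm$ onto $\mathbb R^3$, because $x^2+|x|^7|v|^2=\varepsilon^2$ has exactly one root of each sign, both simple. It carries $L\cap H_\pm$ onto $\gamma_\pm(\mathbb R)$.

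The figure-eight knot and the unknot are equivalent to their mirror images, so the orientations of these charts do not matter. Thus $K_+$ is the figure-eight knot, $K_-$ is trivial, and $L$ is the figure-eight knot. $\qquad\blacksquare$
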